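\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\lip}{\text{\rm Lip}_\sigma}
\newcommand{\Ls}{{\rm L}_\sigma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\op}{{\rm op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the phase transition\\ for global dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the system
\[
  \d u_t(x)=(\G u_t)(x)\,\d t+\lambda\sigma(u_t(x))\,\d B_t(x)
  \qquad[t>0,\ x\in\Z^d],
\]
started from a point mass. Here $\G$ generates a centered finite-range
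random walk, and $\sigma$ is Lipschitz with $|\sigma(z)|$ comparable to
$|z|$. Chen, Cranston, Khoshnevisan and Kim proved that the total mass tends
to zero for every $\lambda>0$ when $d\le2$, and that there is a nontrivial
critical value of $\lambda$ when $d\ge3$. We give a short proof of this
theorem that uses only basic It\^o calculus and the transience of random
walks in dimensions $d\ge3$. It also gives an explicit upper bound on the
critical value.
\end{abstract}

\section{Introduction}

Let $\tau$ be a probability distribution on $\Z^d$ whose support spans
$\R^d$. Suppose that, for some finite $R_0$,
\begin{equation}\label{tau}
  \sum_{y\in\Z^d}y\,\tau(y)=0
  \qquad\text{and}\qquad \tau(y)=0\ \text{ when }\|y\|>R_0 .
\end{equation}
The walk $X$ that starts at the origin and takes $\tau$-distributed steps at
rate one has generator
\[
  (\G f)(x)=\sum_{y\in\Z^d}[f(x+y)-f(x)]\,\tau(y).
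\]
Given independent standard Brownian motions $\{B(x)\}_{x\in\Z^d}$ and
constants $c_0,\lambda>0$, we study the It\^o system
\begin{equation}\label{SHE}
  \d u_t(x)=(\G u_t)(x)\,\d t+\lambda\sigma(u_t(x))\,\d B_t(x),
  \qquad u_0=c_0\delta_0 .
\end{equation}
The function $\sigma:\R\to\R$ is Lipschitz, with constant $\lip$, and
satisfies
\begin{equation}\label{sig}
  \sigma(0)=0\qquad\text{and}\qquad
  \Ls:=\inf_{z\ne0}|\sigma(z)/z|>0 .
\end{equation}
Thus $\Ls|z|\le|\sigma(z)|\le\lip|z|$. The choice $\sigma(z)=z$ gives the
parabolic Anderson model.

The system \eqref{SHE} has a unique strong solution \cite{SS}. Its
\emph{total mass}
\[
  m_t(\lambda):=\sum_{x\in\Z^d}|u_t(x)|
\]
is a nonnegative martingale [Lemma \ref{lem:mass}], and so converges a.s.\ to
a finite limit $m_\infty(\lambda)$.

\begin{definition}
The system \eqref{SHE} is called \emph{globally dissipative} when
$\P\{m_\infty(\lambda)=0\}=1$.
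\end{definition}

Our aim is to give a simple proof of the main theorem of Chen, Cranston,
Khoshnevisan and Kim \cite{CCKK}.

\begin{theorem}\label{th:main}
If $d\in\{1,2\}$, then \eqref{SHE} is globally dissipative for every
$\lambda>0$. If $d\ge3$, then there is a nonrandom $\lambda_c\in(0,\infty)$
such that global dissipation holds for all $\lambda>\lambda_c$ and fails for
all $\lambda\in(0,\lambda_c)$.
\end{theorem}

\begin{remark}
As in \cite{CCKK}, nothing is asserted at $\lambda=\lambda_c$. That paper also
contains decay rates in dimensions one and two, and a result on the real line.
These are not part of Theorem \ref{th:main}, and we do not revisit them.
\end{remark}

The proof locates the critical value between two explicit constants. Let
$p_t(x):=\P\{X_t=x\}$, and define
\[
  \Upsilon:=\int_0^\infty\sum_{x\in\Z^d}p_t(x)^2\,\d t
  \qquad\text{and}\qquad
  S:=\sum_{y\in\Z^d}\sqrt{\tau(y)} .
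\]
We will see that, when $d\ge3$,
\begin{equation}\label{bounds}
  \frac{1}{\lip\sqrt\Upsilon}\le\lambda_c\le\frac{9S}{\Ls}.
\end{equation}
The lower bound is already in \cite{CCKK}.

We end the Introduction by comparing our argument with earlier ones. The
division into four parts is taken from \cite{CCKK}.

When $d\le2$, the proof in \cite{CCKK} estimates fractional moments of the
mass. It needs a small-ball estimate from Georgiou et al.\ \cite{GJKS}, a
large-deviations bound, and two lemmas on differential inequalities. We use
the bounded function $\e^{-m}$ instead, and Chebyshev's inequality then
suffices. The underlying idea, to bound the quadratic variation from below by
the mass in a ball of diffusive size, is classical; see Liggett
\cite[Ch.\ IX, \S4]{Liggett} and Shiga \cite[Remark 4]{Shiga}.

Uniqueness of the transition is obtained in \cite{CCKK} by quoting the
comparison theorem of Cox, Fleischmann and Greven \cite{CFG}. The proof of
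that theorem passes through finite systems with smooth coefficients and
compares their generators; see also Chen and Kim \cite{CK}. We prove the
special case that we need. The cone of test functions, and the idea of
separating migration from noise, come from \cite{CFG}. The simplification is
that, after the separation, increasing $\lambda$ just runs one-dimensional
martingales for a longer time. Jensen's inequality then gives the comparison,
with no smoothing and only one approximation. We use the known fact that
one-dimensional martingale diffusions preserve convexity (Hobson
\cite{Hobson}, Martini \cite{Martini}; see Backhoff et al.\ \cite{BLU} for
further references). We include a proof of the potential-theoretic kind found
in \cite{Martini}, and claim no novelty for it.

For large $\lambda$, the argument of \cite{CCKK} rests on an estimate
extracted from Shiga's proof of local exponential decay
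\cite[pp.\ 800--806]{Shiga}. We replace all of this by showing that
$\E\sum_x\sqrt{u_t(x)}$ contracts over one short time step. Fractional
moments summed over sites are a standard tool for linear models; see Comets
and Vargas \cite{CV} and Bertin \cite{Bertin}. See also Greven and den
Hollander \cite{GdH} for the phase diagram when $\sigma$ is linear.

For small $\lambda$ we use the usual second-moment argument, as do
\cite{CCKK,GJKS}, and write it out in full.

Throughout, $\|\cdot\|_p$ is the norm of $\ell^p(\Z^d)$, $\|\cdot\|_\op$ is
the operator norm on $\ell^2(\Z^d)$, and
$\mathcal{B}(K):=\{x\in\Z^d:\|x\|\le K\}$. We write $\{\mathcal{F}_t\}$ for
the Brownian filtration, and $m_t$ for $m_t(\lambda)$ when $\lambda$ is fixed.

\section{Some technical facts}

This section contains four elementary lemmas. The first two approximate $u$
by a finite system and describe the total mass. The other two concern
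convexity, and are used only in \S\ref{sec:unique}.

We begin with the standard setup. The operator $I+\G$ is an average of
shifts. Hence $\|\G\|_\op\le2$, and $P_t:=\e^{t\G}$ is a contraction, given by
$(P_tf)(x)=\sum_yp_t(y)f(x+y)$. For nonrandom operators $K_s$ and an adapted
$\ell^2$-valued process $g$, write
\[
  \int_0^tK_sg_s\,\d B_s:=\sum_y\int_0^t(K_s\delta_y)\,g_s(y)\,\d B_s(y).
\]
The It\^o isometry reads
\begin{equation}\label{iso}
\begin{split}
  \E\left\|\int_0^tK_sg_s\,\d B_s\right\|_2^2
  &=\sum_y\int_0^t\|K_s\delta_y\|_2^2\,\E[g_s(y)^2]\,\d s\\
  &\le\int_0^t\|K_s\|_\op^2\,\E\|g_s\|_2^2\,\d s .
\end{split}
\end{equation}
So \eqref{SHE} is an equation in $\ell^2(\Z^d)$ with Lipschitz coefficients.
By the usual Picard iteration \cite[Ch.\ 7]{DZ}, its solution has continuous
paths, satisfies $\sup_{t\le T}\E\|u_t\|_2^2<\infty$ for all $T$, and obeys
\begin{equation}\label{mild}
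  u_t=P_tu_0+\lambda\int_0^tP_{t-s}\,\sigma(u_s)\,\d B_s .
\end{equation}
In particular,
\begin{equation}\label{mean}
  \E[u_{t+r}\mid\mathcal{F}_t]=P_ru_t
  \qquad\text{and}\qquad \E u_t(x)=c_0p_t(-x).
\end{equation}

Next, let $Z^z$ solve the scalar equation $\d Z=\sigma(Z)\,\d W$ with
$Z_0=z\ge0$, where $W$ is a Brownian motion, and put
$Q_sf(z):=\E f(Z^z_s)$. The process $Z^z$ is a martingale, and $Z_s^z$ is
$L^2(\P)$-continuous in $z$. By pathwise uniqueness, two solutions that meet
stay together. Therefore
\begin{equation}\label{order}
  0=Z^0_s\le Z_s^z\le Z_s^{z'}\quad\text{a.s., whenever }0\le z\le z'.
\end{equation}
By Brownian scaling, the equation $\d Z=\lambda\sigma(Z)\,\d W$ has semigroup
$Q_{\lambda^2s}$.

Fix $h\in(0,1]$ and let $A:=I+h\G$. We define a process $v$ by alternating
noise and migration. Start from $v_0=u_0$, and for $j=0,1,\dots$ let
\begin{equation}\label{scheme}
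\begin{gathered}
  \d v_t(x)=\lambda\sigma(v_t(x))\,\d B_t(x)\qquad[jh\le t<(j+1)h],\\
  v_{(j+1)h}:=Av_{(j+1)h-}.
\end{gathered}
\end{equation}
The operator $A$ is an average of shifts of length at most $R_0$, and the
noise leaves empty sites empty. So $v_t\ge0$, and $v_t$ vanishes outside the
finite set $\mathcal{B}(k(t)R_0)$, where $k(t):=\lfloor t/h\rfloor$.

\begin{lemma}\label{lem:split}
For every $T>0$, $\sup_{t\le T}\E\|u_t-v_t\|_2^2\to0$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
Let $A_{s,t}:=A^{k(t)-k(s)}$ for $0\le s\le t\le T$. Iterating \eqref{scheme}
gives
\[
  v_t=A_{0,t}u_0+\lambda\int_0^tA_{s,t}\,\sigma(v_s)\,\d B_s .
\]
Taylor's formula gives $\|P_h-A\|_\op\le2h^2$ and
$\|P_r-P_{r'}\|_\op\le2|r-r'|$. Both $A$ and $P_h$ are contractions, so
$\|A^k-P_{kh}\|_\op\le2kh^2$. With $k=k(t)-k(s)$ we have $kh\le T$ and
$|kh-(t-s)|\le h$, whence
\[
  \|P_{t-s}-A_{s,t}\|_\op\le2(T+1)h .
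\]
By \eqref{mild},
\[
\begin{split}
  u_t-v_t=(P_t-A_{0,t})u_0
  &+\lambda\int_0^t(P_{t-s}-A_{s,t})\,\sigma(u_s)\,\d B_s\\
  &+\lambda\int_0^tA_{s,t}\,[\sigma(u_s)-\sigma(v_s)]\,\d B_s .
\end{split}
\]
By \eqref{iso}, the bounded function $D(t):=\E\|u_t-v_t\|_2^2$ satisfies
\[
  D(t)\le Ch^2+3\lambda^2\lip^2\int_0^tD(s)\,\d s\qquad[t\le T],
\]
with $C$ independent of $h$. Gronwall's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:mass}
Almost surely, $u\ge0$ and
\begin{equation}\label{mass}
  m_t=c_0+\lambda\sum_y\int_0^t\sigma(u_s(y))\,\d B_s(y)\qquad[t\ge0].
\end{equation}
Thus $m$ is a continuous $L^2(\P)$-martingale, with
$\d\langle m\rangle_t=\lambda^2\|\sigma(u_t)\|_2^2\,\d t$. Moreover,
$\|v_t\|_1\to m_t$ in $L^2(\P)$ as $h\downarrow0$, for each $t$.
\end{lemma}

\begin{proof}
Nonnegativity follows from Lemma \ref{lem:split} and path continuity. Then
$\E m_t=c_0$ by \eqref{mean}, so $m$ is a.s.\ locally integrable in time. Sum
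\eqref{SHE} over $x\in\mathcal{B}(K)$ and let $K\to\infty$. The drift
disappears by dominated convergence, because $\sum_x\G f(x)=0$ and
$\|\G f\|_1\le2\|f\|_1$ for $f\in\ell^1$. The stochastic integrals converge in
$L^2(\P)$, locally uniformly in $t$, by Doob's inequality. This proves
\eqref{mass}.

Since $A$ preserves total mass, \eqref{mass} also holds with $\|v_t\|_1$ and
$v_s$ in place of $m_t$ and $u_s$. Hence
\[
  \E\big|m_t-\|v_t\|_1\big|^2
  \le\lambda^2\lip^2\int_0^t\E\|u_s-v_s\|_2^2\,\d s\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:convex}
Let $f:\R_+\to\R$ be bounded and continuous. If $f$ is nondecreasing, then so
is $Q_tf$. If $f$ is convex, then $Q_tf$ is convex and $t\mapsto Q_tf$ is
nondecreasing.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{order}. Let $f$ be convex and put
$g:=Q_tf$. Jensen's inequality gives $Q_sf\ge f$, and therefore
\[
  Q_{t+s}f=Q_sg=Q_tQ_sf\ge Q_tf=g .
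\]
This proves the monotonicity in $t$. It also shows that $s\mapsto g(Z^z_s)$ is
a bounded continuous submartingale. If $0<a<z<b$, then $Z^z$ leaves $(a,b)$ in
finite time, since $|\sigma|\ge\Ls a>0$ on that interval. Optional stopping,
applied to $Z^z$ and to $g(Z^z)$, gives
\[
  g(z)\le\frac{b-z}{b-a}\,g(a)+\frac{z-a}{b-a}\,g(b).
\]
As $g$ is continuous, it is convex on $\R_+$.
\end{proof}

Now let $\Lambda\subset\Z^d$ be finite, and write
$\Delta_aF(z):=F(z+a)-F(z)$ for $z,a\in\R_+^\Lambda$. Let $\mathcal{C}$ be the
class of bounded continuous $F:\R_+^\Lambda\to\R$ such that
\begin{equation}\label{cone}
  \Delta_a\Delta_bF\ge0\qquad\text{for all }a,b\in\R_+^\Lambda .
\end{equation}
Such functions are called directionally convex. Taking $a=b$ shows that they
are convex in each coordinate. We write $Q_s^x$ for $Q_s$ acting on the
coordinate $z(x)$ alone.

\begin{lemma}\label{lem:cone}
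Let $F\in\mathcal{C}$. Then $F\circ M\in\mathcal{C}$ for every
$\Lambda\times\Lambda$ matrix $M$ with nonnegative entries. Also,
$Q^x_sF\in\mathcal{C}$ and $Q_s^xF\le Q^x_{s'}F$ whenever $x\in\Lambda$ and
$0\le s\le s'$.
\end{lemma}

\begin{proof}
The first claim holds because
$\Delta_a\Delta_b(F\circ M)=(\Delta_{Ma}\Delta_{Mb}F)\circ M$. The last one
follows from Lemma \ref{lem:convex}.

The function $Q_s^xF$ is bounded and continuous, so it remains to check
\eqref{cone} for it. Since
$\Delta_{a+a'}F(z)=\Delta_aF(z+a')+\Delta_{a'}F(z)$ for every function $F$, we
may assume that $a$ and $b$ are each supported on one site. Note that
$\Delta_b$ commutes with $Q^x_s$ when $b(x)=0$. Up to symmetry there are three
cases.
\begin{itemize}
\item If neither site is $x$, then
  $\Delta_a\Delta_bQ_s^xF=Q_s^x\Delta_a\Delta_bF\ge0$.
\item Suppose only the site of $a$ is $x$. The function $\Delta_bF$ is
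  nondecreasing in $z(x)$. By Lemma \ref{lem:convex}, so is
  $Q_s^x\Delta_bF=\Delta_bQ_s^xF$.
\item Suppose both sites are $x$. By Lemma \ref{lem:convex}, $Q_s^xF$ is
  convex in $z(x)$, so its increments in that coordinate are
  nondecreasing.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We treat $d\le2$ first. Then we show that a critical value
$\lambda_c\in[0,\infty]$ exists, and finally we prove the two bounds in
\eqref{bounds}.

\subsection{Proof in recurrent dimensions}

Let $d\le2$, and define $\phi(t):=\E[\e^{-m_t}\|u_t\|_2^2]$. By It\^o's
formula and Lemma \ref{lem:mass}, for every $T>0$,
\[
  1\ge\E\e^{-m_T}
  =\e^{-c_0}+\frac12\,\E\int_0^T\e^{-m_t}\,\d\langle m\rangle_t
  \ge\frac{\lambda^2\Ls^2}{2}\int_0^T\phi(t)\,\d t .
\]
Thus $\phi$ is integrable on $\R_+$, and there are times $t_n\to\infty$ with
$t_n\phi(t_n)\to0$.

For $K,t\ge1$, the ball $\mathcal{B}(K\sqrt t)$ has at most $9K^2t$ points,
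because $d\le2$. The Cauchy--Schwarz inequality gives
\[
  m_t\le3K\sqrt t\,\|u_t\|_2+\sum_{\|x\|>K\sqrt t}u_t(x).
\]
By \eqref{tau}, $\E\|X_t\|^2\le R_0^2t$. So by \eqref{mean} and Chebyshev's
inequality, the last sum has mean at most $c_0R_0^2/K^2$. Multiply by
$\e^{-m_t}\le1$ and take expectations to obtain
\[
  \E[m_t\e^{-m_t}]\le3K\sqrt{t\phi(t)}+\frac{c_0R_0^2}{K^2}.
\]
Let $t=t_n\to\infty$, and then $K\to\infty$. We find that
$\E[m_\infty\e^{-m_\infty}]=0$. Since $m_\infty$ is finite, it is zero
a.s.\qed

\subsection{Proof in transient dimensions: Uniqueness of the transition}
\label{sec:unique}

We claim that, in every dimension,
\begin{equation}\label{mono}
  \E\e^{-m_t(\lambda)}\le\E\e^{-m_t(\bar\lambda)}
  \qquad\text{for all $t>0$ and $0<\lambda<\bar\lambda$.}
\end{equation}
Choose an integer $N\ge t$, and set $h:=t/N$ and
$\Lambda:=\mathcal{B}(NR_0)$. Up to time $t$, the process $v$ of
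\eqref{scheme} is supported in $\Lambda$. Let $M$ be the $\Lambda\times\Lambda$
submatrix of $A$. Between migration steps the coordinates of $v$ are
independent diffusions. Therefore $v_0,v_h,\dots,v_{Nh}$ is a Markov chain on
$\R_+^\Lambda$ with transition operator
\[
  \Pi_\lambda F:=\Big(\prod_{x\in\Lambda}Q^x_{\lambda^2h}\Big)(F\circ M).
\]
By Lemma \ref{lem:cone}, $\Pi_\lambda$ maps $\mathcal{C}$ into itself. The
same lemma, applied at one site at a time, gives
$\Pi_\lambda F\le\Pi_{\bar\lambda}F$ for $F\in\mathcal{C}$. Markov operators
preserve order, so by induction on $n$,
\[
  \Pi_\lambda^{n}F\le\Pi_{\bar\lambda}\Pi_\lambda^{n-1}F
  \le\Pi_{\bar\lambda}^{n}F\qquad[F\in\mathcal{C},\ n\ge1].
\]
The function $F(z):=\e^{-\|z\|_1}$ belongs to $\mathcal{C}$, since
\[
  \Delta_a\Delta_bF=(1-\e^{-\|a\|_1})(1-\e^{-\|b\|_1})F\ge0 .
\]
Hence $\E\e^{-\|v_t\|_1}=\Pi_\lambda^NF(u_0)$ is nondecreasing in $\lambda$.
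Letting $N\to\infty$ gives \eqref{mono}, by Lemma \ref{lem:mass}.

Now let $t\to\infty$ in \eqref{mono}. Global dissipation is the statement that
$\E\e^{-m_\infty}=1$, so if it holds at $\lambda$ then it holds at every
$\bar\lambda>\lambda$. Define
\[
  \lambda_c:=\inf\{\lambda>0:\ m_\infty(\lambda)=0\text{ a.s.}\}\in[0,\infty].
\]
Then global dissipation holds above $\lambda_c$ and fails below it.\qed

\subsection{Proof in transient dimensions: Supercritical phase}

Suppose that $\lambda\ge9S/\Ls$, and let $r:=1/(9S^2)$. We will show that
\begin{equation}\label{contract}
  \E\sum_x\sqrt{u_{t+r}(x)}\le\frac56\,\E\sum_x\sqrt{u_t(x)}
  \qquad[t\ge0].
\end{equation}
The idea is to divide the mass at time $t+r$ into the part that has not jumped
since time $t$ and the rest. The noise makes the first part small, and the
second part has small mean.

Fix $t$ and $x$, and write $\E_t$ for $\E[\,\cdot\mid\mathcal{F}_t]$. Let
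$\theta_s:=\lambda\sigma(u_s(x))/u_s(x)$, with $\theta_s:=\lambda\Ls$ if
$u_s(x)=0$. Then $\lambda\Ls\le|\theta_s|\le\lambda\lip$. For $s\ge t$, define
\[
  \mathcal{E}_s:=\exp\left(\int_t^s\theta_{s'}\,\d B_{s'}(x)
  -\frac12\int_t^s\theta_{s'}^2\,\d s'\right).
\]
Since $\d u_s(x)=\G u_s(x)\,\d s+\theta_su_s(x)\,\d B_s(x)$, It\^o's formula
gives
\[
  \d\left(\frac{\e^su_s(x)}{\mathcal{E}_s}\right)
  =\frac{\e^s}{\mathcal{E}_s}\sum_y\tau(y)u_s(x+y)\,\d s .
\]
The right-hand side is nonnegative, and so
\[
  u_{t+r}(x)\ge w:=\e^{-r}\mathcal{E}_{t+r}\,u_t(x).
\]

Consider $w$ first. The process $\sqrt{\mathcal{E}_s}$ is the exponential
martingale of $\theta/2$, multiplied by $\exp(-\frac18\int_t^s\theta^2)$. Since
$\lambda^2\Ls^2r\ge9$,
\begin{equation}\label{stay}
  \E_t\sqrt w\le\e^{-\lambda^2\Ls^2r/8}\sqrt{u_t(x)}
  \le\e^{-9/8}\sqrt{u_t(x)}\le\frac13\sqrt{u_t(x)} .
\end{equation}
For the rest of the mass, note that $\E_tw=\e^{-r}u_t(x)$. By \eqref{mean},
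\[
  \E_t[u_{t+r}(x)-w]=\sum_yq(y)u_t(x+y),\qquad
  q:=p_r-\e^{-r}\delta_0=\e^{-r}\sum_{n\ge1}\frac{r^n}{n!}\,\tau^{*n}.
\]
Jensen's inequality and the subadditivity of the square root yield
\begin{equation}\label{jump}
  \E_t\sqrt{u_{t+r}(x)-w}\le\sum_y\sqrt{q(y)}\,\sqrt{u_t(x+y)} .
\end{equation}
Subadditivity also gives $\sum_y\sqrt{\tau^{*n}(y)}\le S^n$, whence
\[
  \sum_y\sqrt{q(y)}\le\sum_{n\ge1}(S\sqrt r)^n=\sum_{n\ge1}3^{-n}=\frac12 .
\]
Now $\sqrt{u_{t+r}(x)}\le\sqrt w+\sqrt{u_{t+r}(x)-w}$. Add \eqref{stay} and
\eqref{jump}, sum over $x$, and take expectations. This proves
\eqref{contract}.

It follows that
\[
  \E\sqrt{m_{nr}}\le\E\sum_x\sqrt{u_{nr}(x)}\le(5/6)^n\sqrt{c_0}
  \qquad[n\ge0].
\]
By Fatou's lemma, $m_\infty=0$ a.s. Thus $\lambda_c\le9S/\Ls<\infty$.\qed

\subsection{Proof in transient dimensions: Subcritical phase}

Let $d\ge3$, and let $X'$ be an independent copy of $X$. Since
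$\|p_t\|_2^2=\P\{X_t=X'_t\}$, the constant $\Upsilon$ is the expected time that
$X-X'$ spends at the origin. Every random walk on $\Z^d$, $d\ge3$, whose steps
span $\R^d$ is transient \cite[\S8]{Spitzer}. Hence $\Upsilon<\infty$.

Suppose that $\varepsilon:=\lambda^2\lip^2\Upsilon<1$. By \eqref{mild} and the
equality in \eqref{iso},
\[
  \E\|u_t\|_2^2\le c_0^2\|p_t\|_2^2
  +\lambda^2\lip^2\int_0^t\|p_{t-s}\|_2^2\,\E\|u_s\|_2^2\,\d s .
\]
Integrating over $t\in[0,T]$, we see that the finite number
$J_T:=\int_0^T\E\|u_t\|_2^2\,\d t$ satisfies
$J_T\le c_0^2\Upsilon+\varepsilon J_T$. By Lemma \ref{lem:mass},
\[
  \E m_T^2\le c_0^2+\lambda^2\lip^2J_T\le\frac{c_0^2}{1-\varepsilon}
  \qquad\text{for all }T>0 .
\]
So the martingale $m$ is bounded in $L^2(\P)$, and $\E m_\infty=c_0>0$.
Therefore $\lambda_c\ge(\lip\sqrt\Upsilon)^{-1}>0$. This completes the proofs
of \eqref{bounds} and Theorem \ref{th:main}.\qed

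\begin{thebibliography}{99}\small

\bibitem{BLU} J.~Backhoff, A.~Ley and C.~Unterberger.
On propagation of (strong-)convexity by real martingale diffusions.
arXiv:2612.05905 (2026).

\bibitem{Bertin} P.~Bertin.
Very strong disorder for the parabolic Anderson model in low dimensions.
arXiv:1212.4737 (2012).

\bibitem{CCKK} L.~Chen, M.~Cranston, D.~Khoshnevisan and K.~Kim.
Dissipation and high disorder.
\emph{Ann.\ Probab.} \textbf{45} (2017), 82--99. arXiv:1411.6607.

\bibitem{CK} L.~Chen and K.~Kim.
Stochastic comparisons for stochastic heat equation.
arXiv:1912.05350 (2019).

\bibitem{CV} F.~Comets and V.~Vargas.
Majorizing multiplicative cascades for directed polymers in random media.
\emph{ALEA} \textbf{2} (2006), 267--277.

\bibitem{CFG} J.~T.~Cox, K.~Fleischmann and A.~Greven.
Comparison of interacting diffusions and an application to their ergodic
theory. \emph{Probab.\ Theory Related Fields} \textbf{105} (1996), 513--528.

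\bibitem{DZ} G.~Da Prato and J.~Zabczyk.
\emph{Stochastic Equations in Infinite Dimensions}.
Cambridge University Press, 1992.

\bibitem{GJKS} N.~Georgiou, M.~Joseph, D.~Khoshnevisan and S.-Y.~Shiu.
Semi-discrete semi-linear parabolic SPDEs.
\emph{Ann.\ Appl.\ Probab.} \textbf{25} (2015), 2959--3006.

\bibitem{GdH} A.~Greven and F.~den Hollander.
Phase transitions for the long-time behavior of interacting diffusions.
\emph{Ann.\ Probab.} \textbf{35} (2007), 1250--1306.

\bibitem{Hobson} D.~G.~Hobson.
Volatility misspecification, option pricing and superreplication via coupling.
\emph{Ann.\ Appl.\ Probab.} \textbf{8} (1998), 193--205.

\bibitem{Liggett} T.~M.~Liggett.
\emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{Martini} C.~Martini.
Propagation of convexity by Markovian and martingalian semigroups.
\emph{Potential Anal.} \textbf{10} (1999), 133--175.

\bibitem{Shiga} T.~Shiga.
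Ergodic theorems and exponential decay of sample paths for certain interacting
diffusion systems. \emph{Osaka J.\ Math.} \textbf{29} (1992), 789--807.

\bibitem{SS} T.~Shiga and A.~Shimizu.
Infinite dimensional stochastic differential equations and their applications.
\emph{J.\ Math.\ Kyoto Univ.} \textbf{20} (1980), 395--416.

\bibitem{Spitzer} F.~Spitzer.
\emph{Principles of Random Walk}, 2nd ed. Springer, 1976.

\end{thebibliography}
\end{document}
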